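\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defin}[equation]{Definition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{thm}[equation]{Theorem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\ess}{\mathscr{S}}
\newcommand{\hol}{\operatorname{Hol}}
\newcommand{\re}{\operatorname{Re}}

\title{Linear and Complete Norm Preserving Extensions of Holomorphic Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Agler, Kosi\'nski and McCarthy that a
connected analytic subvariety $V$ of a pseudoconvex domain has a pseudoconvex
neighborhood to which all bounded operator-valued holomorphic functions on $V$
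extend with the same norm. The idea is to normalize functions in a half-plane
instead of a disc. This produces a linear isometric extension operator on the
whole of $H^\infty(V)$, and so also answers a question of the same authors.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\C^n$ be a pseudoconvex domain (equivalently, a domain of
holomorphy), and let $V$ be a closed analytic subvariety of $\Omega$. Following
\cite{akm22}, we call $(\Omega,V)$ a \emph{Cartan pair}. Cartan's extension
theorem says that restriction to $V$ maps the holomorphic functions on $\Omega$
onto those on $V$, but it gives no control of the supremum norm. If each bounded
holomorphic function on $V$ has an extension of the same norm, the pair is called
\emph{norm preserving}, or an \emph{np pair}.

For a given $\Omega$ this can be very restrictive; see \cite{am03} for the bidisc
and \cite{aly19} for the symmetrized bidisc. Agler, Kosi\'nski and McCarthy
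showed in \cite{akm22} that if one may shrink $\Omega$, then the only requirement
is that $V$ be connected. They also considered two stronger properties.

\begin{defin}
A Cartan pair $(G,V)$ is a \emph{complete np pair} if, whenever $\h$ is a
separable Hilbert space, each bounded holomorphic $f:V\to B(\h)$ is the
restriction of a holomorphic $F:G\to B(\h)$ with $\|F\|_G=\|f\|_V$. It is a
\emph{linear np pair} if there is a linear isometry
$L:H^\infty(V)\to H^\infty(G)$ with $(Lf)|_V=f$ for all $f$.
\end{defin}

The purpose of this note is to simplify the proof of the main theorem of
\cite{akm23}.

\begin{thm}\label{complete}
\cite[Thm.~1.3]{akm23}
Let $(\Omega,V)$ be a Cartan pair with $V$ connected. Then $(G,V)$ is a complete
np pair for some pseudoconvex domain $G$ with $V\subset G\subset\Omega$.
\end{thm}

We obtain it, with the same $G$, from the following statement.

\begin{thm}\label{linear}
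Let $(\Omega,V)$ be a Cartan pair with $V$ connected. Then $(G,V)$ is a linear np
pair for some pseudoconvex domain $G$ with $V\subset G\subset\Omega$.
\end{thm}

Theorem \ref{linear} was proved in \cite{akm22} for two crossed discs. The
general case is posed there as a question, at the end of the section on linear
isometric extension operators. We prove both theorems in Section \ref{secc}, and
work out the construction for the crossed discs in Section \ref{secd}.

The proof in \cite{akm23} starts from a nonlinear extension map, given by
Michael's selection theorem, and a domain built from that map. It linearizes the
map and shrinks the domain a second time. The resulting operator is isometric on
the functions that vanish at a base point $a$. A general operator-valued $f$ is
then brought to this form by a M\"obius automorphism of the unit ball of $B(\h)$.
When $\|f(a)\|=1$, an approximation and a Montel theorem for the weak operator
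topology are needed as well.

Our observation is that the affine automorphisms of a half-plane act transitively
on it. So, for functions with values in a half-plane, normalizing at $a$ commutes
with linear extension, and the base point drops out of the final estimate. The
automorphisms of the operator ball, the approximation and the operator-valued
Montel theorem then become unnecessary. A direct choice of a Bergman weight
replaces both the selection theorem and the intermediate domain.

Several ideas are borrowed. Defining $G$ by inequalities on the extensions of a
compact family comes from \cite{akm22}, where functions of positive real part
also appear in the study of the crossed discs. Linearizing by an orthogonal
projection in a Bergman space, and passing to operators through matrix
coefficients, come from \cite{akm23}. Lemma \ref{lift} is not claimed as new. It
is a variant of the classical fact that compact sets lift through surjections of
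Fr\'echet spaces \cite{mv97}, and it is closely related to the vector-valued
Cartan theorems of Bishop \cite{bis62}, Bungart \cite{bun64} and Fujimoto
\cite{fuj65}. We prove it directly and use none of these results.

\section{Notation}
\label{secb}

A function on $V$ is holomorphic if it is locally the restriction of a
holomorphic function on an open subset of $\C^n$. We give the spaces
$\hol(\Omega)$ and $\hol(V)$ of scalar holomorphic functions the topology of
uniform convergence on compact sets, and write $\|f\|_X$ for the supremum norm on
$X$. For $a\in V$, let $\ess_a(V)$ be the set of $g\in\hol(V)$ with
$\|g\|_V\le1$ and $g(a)=0$.

We use three textbook facts about a Cartan pair $(\Omega,V)$. All three are also
used in \cite{akm22,akm23}.
\begin{enumerate}
\item[(A)] The restriction map $R:\hol(\Omega)\to\hol(V)$ is surjective
\cite[Thm.~7.4.8]{hor}.
\item[(B)] $\hol(V)$ is a Fr\'echet space \cite[Thm.~7.4.9]{hor},
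\cite[Ch.~V]{gr65}.
\item[(C)] If $V$ is connected, $g\in\hol(V)$, and $|g|$ attains its maximum on
$V$, then $g$ is constant \cite[Ch.~III]{gr65}.
\end{enumerate}
By (A), (B) and the open mapping theorem, \emph{$R$ is an open map}.

\section{Linear and complete np pairs}
\label{secc}

Fix a Cartan pair $(\Omega,V)$ with $V$ connected and nonempty, and a point
$a\in V$. The family that we shall extend is
\[
\Q=\{q\in\hol(V):\ q(a)=0,\ \re q<1 \text{ on } V\}.
\]

\begin{lem}\label{compact}
$\Q$ is compact in $\hol(V)$.
\end{lem}

\begin{proof}
Let $K\subset\Omega$ be a closed ball. The set $R\{F:\|F\|_K<1\}$ is a
neighborhood of $0$, so it absorbs $\ess_a(V)$. Thus the functions in $\ess_a(V)$
have extensions that are uniformly bounded on $K$. By Cauchy's estimates
$\ess_a(V)$ is equicontinuous, so it is compact by (B) and the Arzel\`a--Ascoli
theorem.

By (C), its members take values in $\D$. The function
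$\phi(\lambda)=2\lambda/(1+\lambda)$ maps $\D$ conformally onto
$\{\re w<1\}$ and fixes $0$. So $\Q$ is the image of $\ess_a(V)$ under the
continuous map $g\mapsto\phi\circ g$.
\end{proof}

\begin{lem}\label{lift}
Let $\F\subset\hol(V)$ be compact. There is a complex linear map
$E:\operatorname{span}\F\to\hol(\Omega)$ such that $(Ef)|_V=f$ for all $f$, and
$E(\F)$ is uniformly bounded on each compact subset of $\Omega$.
\end{lem}

\begin{proof}
Let $K_1\subset K_2\subset\cdots$ be compact subsets of $\Omega$ whose interiors
cover $\Omega$. We choose $c_1,c_2,\ldots>0$ so that, for every $j$, each
$f\in\F$ has an extension $F\in\hol(\Omega)$ with
\begin{equation}\label{pj}
p_j(F):=\sum_{i=1}^j c_i\int_{K_i}|F|^2<1,
\end{equation}
where the integrals are with respect to Lebesgue measure. For $j=0$ this is (A).
If it holds for $j$, then the sets
\[
R\Big\{F\in\hol(\Omega):\ p_j(F)+c\int_{K_{j+1}}|F|^2<1\Big\},\qquad c>0,
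\]
cover $\F$. They are open, and they increase as $c$ decreases. So one of them
contains $\F$, and we let $c_{j+1}$ be the corresponding $c$.

Let $A$ be the weighted Bergman space of those $F\in\hol(\Omega)$ for which
$\|F\|_A^2:=\sum_{i\ge1}c_i\int_{K_i}|F|^2$ is finite. By the mean value
inequality, $\|F\|_K^2\le C_K\,p_j(F)$ whenever $K$ is a compact subset of the
interior of $K_j$. Hence $A$ is a Hilbert space whose unit ball is locally
uniformly bounded.

Given $f\in\F$, take extensions $F_j$ with $p_j(F_j)<1$. Then $p_i(F_j)<1$ for
$j\ge i$, so the sequence is locally uniformly bounded. By Montel's theorem a
subsequence converges to an extension $F$ of $f$. It satisfies $p_i(F)\le1$ for
all $i$, that is, $\|F\|_A\le1$.

The subspace $N=\{F\in A:F|_V=0\}$ is closed, and $R$ maps $N^\perp$ bijectively
onto $R(A)\supset\F$. Let $E$ be the inverse map. For $f$ and $F$ as above, $Ef$
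is the orthogonal projection of $F$ onto $N^\perp$, so $\|Ef\|_A\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{linear}]
Apply Lemma \ref{lift} to $\F=\Q$, and define
\begin{equation}\label{u}
u(z)=\sup_{q\in\Q}\ \re\,(Eq)(z),\qquad z\in\Omega.
\end{equation}
The family $E(\Q)$ is locally uniformly bounded, hence equicontinuous. So $u$ is
finite, continuous and plurisubharmonic. If $b\in V$, then
$u(b)=\sup_{q\in\Q}\re q(b)<1$, because the supremum is attained by Lemma
\ref{compact}. Let $G$ be the component of the open set $\{u<1\}$ that contains
the connected set $V$. If $\rho$ is a continuous plurisubharmonic exhaustion
function for $\Omega$, then $\max\{\rho,1/(1-u)\}$ is one for $G$. Thus $(G,V)$
is a Cartan pair.

Let $f\in H^\infty(V)$ and $c>\|f\|_V$. Put $t=c-\re f(a)>0$. Then
\[
q=\frac{f-f(a)}{t}\in\Q .
\]
In particular $f-f(a)\in\operatorname{span}\Q$, so
\[
Lf=f(a)+E\big(f-f(a)\big)\big|_G
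\]
defines a linear extension operator from $H^\infty(V)$ to $\hol(G)$. For
$z\in G$,
\[
\re\,(Lf)(z)=\re f(a)+t\,\re\,(Eq)(z)\le\re f(a)+t\,u(z)<c .
\]
Hence $\re Lf\le\|f\|_V$ on $G$. Applying this to $\tau f$ for every unimodular
$\tau$ gives $\|Lf\|_G\le\|f\|_V$. Equality holds because $Lf$ extends $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{complete}]
Take $G$ and $L$ as above, and let $f:V\to B(\h)$ be bounded and holomorphic. For
$z\in G$, the formula
\[
\langle F(z)h,k\rangle=L\big(\langle f(\cdot)h,k\rangle\big)(z),
\qquad h,k\in\h,
\]
defines an operator $F(z)$ of norm at most $\|f\|_V$, since the right-hand side
is sesquilinear and bounded by $\|f\|_V\|h\|\|k\|$. We have $F|_V=f$, and
therefore $\|F\|_G=\|f\|_V$.

Finally, consider a closed polydisc of radius $r$ in $G$. By Cauchy's estimates,
the Taylor coefficient of index $\alpha$ of the holomorphic function
$\langle F(\cdot)h,k\rangle$ at its center has the form
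$\langle A_\alpha h,k\rangle$, with $\|A_\alpha\|\le\|f\|_V\,r^{-|\alpha|}$. The
power series with coefficients $A_\alpha$ converges in norm to $F$ on the open
polydisc, so $F$ is holomorphic.
\end{proof}

\section{Two crossed discs}
\label{secd}

This example, which is not needed for the proofs, shows the effect of using a
half-plane. Let $\Omega=\D^2$, $V=(\D\times\{0\})\cup(\{0\}\times\D)$ and $a=0$.
The map $(Eq)(z)=q(z_1,0)+q(0,z_2)$ satisfies the conclusion of Lemma \ref{lift}
for $\Q$. The corresponding $L$ is the operator used for this variety in
\cite{akm22}.

The restrictions of $q\in\Q$ to the two discs are $\phi\circ g_1$ and
$\phi\circ g_2$, with $g_1,g_2\in\ess_0(\D)$ arbitrary. Since
$\max_{|\lambda|\le r}\re\phi(\lambda)=2r/(1+r)$, the Schwarz lemma turns
\eqref{u} into
\[
u(z)=\frac{2|z_1|}{1+|z_1|}+\frac{2|z_2|}{1+|z_2|}.
\]
Therefore
\[
G=\{z\in\C^2:\ |z_1|+|z_2|+3|z_1z_2|<1\}.
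\]
Requiring instead that $|(Eg)(z)|<1$ for all $g\in\ess_0(V)$, as in \cite{akm23},
gives the larger domain $\{|z_1|+|z_2|<1\}$. It is shown in \cite{akm22} that
this domain does not form a linear np pair with $V$. So Theorem \ref{linear}
would not follow from the normalization in the disc.

\end{document}
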